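\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\down}{\downarrow}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\title{Short Proofs of the Diagonalization Theorems\\ in Symmetric Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Malvetti, Dirr, vom Ende and Schulte-Herbr\"uggen extended Rellich's theorem on
(continuously) differentiable eigenvalues to semisimple, orthogonal, symmetric Lie
algebras. We give a short proof of their theorem, including the formula for the
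derivative. The path is sorted into a Weyl chamber, and all resulting corners are
removed at once by an ordered product of Weyl group elements, which exists by
compactness. No slices, orbifolds, induction or gluing of local solutions are
needed. We also give short proofs of the real analytic and measurable
diagonalization theorems. None of the arguments assumes the matrix case.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

How smoothly can the eigenvalues of a path of Hermitian matrices be chosen? The
classical answer~\cite{Kato80,Rellich69} is that they inherit differentiability,
continuous differentiability and real analyticity from the path. In the last case
the eigenvectors can be chosen analytic too. Malvetti, Dirr, vom Ende and
Schulte-Herbr\"uggen~\cite{MDES22} proved these statements, and a measurable
counterpart, for all semisimple, orthogonal, symmetric Lie algebras. This treats
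eigenvalue decompositions, singular value decompositions and several other normal
forms together. Our main aim is a simple proof of their differentiable
diagonalization theorem~\cite[Thm.~2.11]{MDES22}.

Let us review the earlier arguments. The proof in~\cite{MDES22} uses slices and the
Weyl chambers of stabilizers to differentiate the path in an orbifold. It then lifts
the path by induction on the size of the stabilizer, glues the local lifts, and
obtains continuity of the derivative from the intermediate value property of
derivatives. This parallels Kato's treatment of
matrices~\cite[Ch.~II, \S5 and Thm.~6.8]{Kato80}. Reduction to stabilizers and
gluing also underlie the lifting theorems over invariants
in~\cite{AKLM00,KLMR05,PR16}, which start from a smoother curve in the orbit space.
Aiex~\cite{Aiex26} recently constructed differentiable selections of
multiple-valued functions, again by splitting locally and gluing. For analytic
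paths, \cite{MDES22} reduces to Kato's theory of matrices by a resolvent
computation, and for measurable functions it uses a stratification and an induction
through reductive subalgebras.

The setting is as follows. Let $\mf g$ be a real semisimple Lie algebra with an
involutive automorphism $s$, whose eigenspaces for $+1$ and $-1$ are $\mf k$ and
$\mf p$. In a Lie group with Lie algebra $\mf g$, let $K$ be the connected subgroup
with Lie algebra $\mf k$. One calls $(\mf g,s)$ \emph{orthogonal} if $\Ad_K$ is
compact. The group $K$ acts on $\mf p$, and we abbreviate $\Ad_U(x)$ to $Ux$. A
maximal Abelian subspace $\mf a\subseteq\mf p$ plays the role of the diagonal
matrices. The maps of $\mf a$ induced by elements of $K$ preserving $\mf a$ form the
finite \emph{Weyl group} $W$, and a closed Weyl chamber $\mf w\subseteq\mf a$
contains exactly one point $x^\down$ of each orbit $Kx$. A \emph{diagonal form} of a
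path $\rho:I\to\mf p$ is a path $\lambda:I\to\mf a$ with $\lambda(t)\in K\rho(t)$
for all $t$.

\begin{example}[Hermitian matrices] \label{ex:hermitian}
Take $\mf g=\mf{sl}(n,\C)$, $s(X)=-X^*$ and $K=\operatorname{SU}(n)$. Here $\mf p$
consists of the traceless Hermitian matrices and $\mf a$ of the diagonal ones. The
group $W$ permutes the diagonal entries, and $x^\down$ lists the eigenvalues of $x$
from largest to smallest.
\end{example}

The sorted path $\rho^\down$ is a diagonal form, but it may have corners. A single
corner at time $t$ is straightened by applying some $u_t\in W$ to the part of the
path after $t$. Finitely many corners are therefore straightened by multiplying
$\rho^\down(t)$ by the ordered product $\prod_{r\le t}u_r$. The difficulty is that
there may be infinitely many.

\begin{example}[Accumulating corners] \label{ex:corners}
Let $n=2$, so that $\mf a\cong\R$ and $W=\{\pm1\}$. The path $\rho(t)=t^3\sin(1/t)$
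in $\mf a$, with $\rho(0)=0$, is $C^1$. The sorted path $|\rho|$ has corners
accumulating at $0$ from both sides, and each contributes a factor $-1$.
\end{example}

The product need not converge, then. Our main observation is that it does not have
to: any cluster point of the finite partial products straightens all corners and
creates no new ones.

\subsection{Outline}

Section~\ref{sec:continuous} shows that sorting does not increase distances.

Section~\ref{sec:differentiable} contains the main proof. We compute the one-sided
derivatives of the sorted path in Lemma~\ref{lemma:one-sided}, remove its corners in
Proposition~\ref{prop:unfolding}, and deduce Theorem~\ref{thm:differentiable}.

Section~\ref{sec:analytic} treats real analytic paths by following the commutant of
$\rho(t)$ instead of its eigenvalues, see Theorem~\ref{thm:analytic}.

Section~\ref{sec:measurable} diagonalizes commuting measurable functions by a
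classical selection argument, see Theorem~\ref{thm:measurable}.

Section~\ref{sec:classification} records the splitting into irreducible pieces, so
that every theorem of~\cite{MDES22} is covered. Appendix~\ref{app:symmetric} gives
the sources of the textbook facts that we use.

\section{Main Results}

We keep the notation above, with $(\mf g,s)$ semisimple and orthogonal. The letter
$I$ denotes an open interval, and groups act on tuples componentwise. For
$x\in\mf p$ let $\mf p_x$ and $\mf k_x$ be the commutants of $x$ in $\mf p$ and in
$\mf k$. We use three standard facts from the structure theory of symmetric spaces.
\begin{enumerate}[(F1)]
\item There is a $K$-invariant inner product on $\mf g$ such that, for every
$x\in\mf p$, the tangent space $[\mf k,x]$ of $Kx$ at $x$ has orthogonal complement
$\mf p_x$ in $\mf p$.
\item Every Abelian subspace of $\mf p$ is mapped into $\mf a$ by an element of $K$.
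\item There are finitely many hyperplanes in $\mf a$, the \emph{walls}, such that
for $x\in\mf a$ the space $\mf p_x$ depends only on the set of walls containing $x$,
and equals $\mf a$ if this set is empty. The group $W$ is finite and contains the
orthogonal reflections in the walls. It permutes transitively the closed convex
\emph{chambers} into which the walls cut $\mf a$. Every $K$-orbit in $\mf p$ meets
the chamber $\mf w$ exactly once.
\end{enumerate}
We write $\Pi_x$ and $\Pi_x^\perp$ for the orthogonal projections of $\mf p$ onto
$\mf p_x$ and $[\mf k,x]$. Recall also that the orbits of a compact linear group are
compact embedded submanifolds.

\subsection{Continuous Functions} \label{sec:continuous}

The following lemma shows that $\rho^\down$ inherits every modulus of continuity of
$\rho$. It is a well-known form of von Neumann's trace inequality,
cf.~\cite{Lewis00}, and we include the usual variational proof.

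\begin{lemma} \label{lemma:sorting}
For all $x,y\in\mf p$ we have $\|x^\down-y^\down\|\le\|x-y\|$.
\end{lemma}

\begin{proof}
By $K$-invariance it suffices to prove $\|x-y^\down\|\le\|x-y\|$ for $x\in\mf w$,
and by continuity in $x$ we may assume that $x$ lies on no wall. Let $z$ be a point
of $Ky$ nearest to $x$. Then $x-z$ is normal to the orbit at $z$, so $[x,z]=0$
by~(F1), and hence $z\in\mf p_x=\mf a$. No wall strictly separates $z$ from $x$,
since reflecting in it would bring $z$ closer to $x$. Thus $z\in\mf w$, that is,
$z=y^\down$.
\end{proof}

\subsection{Differentiable Paths} \label{sec:differentiable}

Let $\rho:I\to\mf p$ be differentiable at $t$. Since $\rho(t)$ commutes with
$\Pi_{\rho(t)}\rho'(t)$, by~(F2) there is $U\in K$ such that
\begin{equation} \label{eq:jet}
(x,v):=U^{-1}\big(\rho(t),\Pi_{\rho(t)}\rho'(t)\big)\in\mf a\times\mf a .
\end{equation}
We first show that this pair describes the sorted path on either side of $t$.

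\begin{lemma} \label{lemma:one-sided}
The path $\mu=\rho^\down$ has a right derivative $\mu'_+(t)$ and a left derivative
$\mu'_-(t)$. For every $U$ satisfying~\eqref{eq:jet}, both pairs
$(\mu(t),\mu'_\pm(t))$ lie in the $W$-orbit of $(x,v)$.
\end{lemma}

\begin{proof}
By~(F1) we can write $\rho'(t)=\Pi_{\rho(t)}\rho'(t)+[k,\rho(t)]$ with $k\in\mf k$.
The product rule gives $U^{-1}e^{-hk}\rho(t+h)=x+hv+o(h)$. Sorting both sides and
using Lemma~\ref{lemma:sorting}, we get
\[
\mu(t+h)=(x+hv)^\down+o(h).
\]
One of the finitely many chambers contains $x+hv$ for arbitrarily small $h>0$. Being
closed and convex, it contains $x+hv$ for all small $h\ge0$. If $w_+\in W$ maps this
chamber to $\mf w$, then $\mu(t+h)=w_+(x+hv)+o(h)$ for $h\ge0$, so
$(\mu(t),\mu'_+(t))=w_+(x,v)$. The same argument applies to $h\le0$.
\end{proof}

Next we construct a substitute for the product $\prod_{r\le t}u_r$.

\begin{lemma} \label{lemma:product}
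Let $(u_t)_{t\in I}$ be any family in $W$, and let $W_{(a,b)}$ be the subgroup
generated by the $u_r$ with $a<r<b$. There is a function $w:I\to W$ such that
\begin{equation} \label{eq:product}
w(b)\in w(a)\,W_{(a,b)}\,u_b\qquad\text{for all $a<b$ in $I$.}
\end{equation}
\end{lemma}

\begin{proof}
The space $W^I$ is compact by Tychonoff's theorem. For each pair $a<b$,
condition~\eqref{eq:product} involves only two coordinates of $w$, so it defines a
closed subset. Finitely many of the conditions involve only finitely many times
$t_1<\dots<t_n$, and they are satisfied by setting $w(t_i)=u_{t_1}\cdots u_{t_i}$.
Hence all the closed subsets have a common point.
\end{proof}

\begin{proposition} \label{prop:unfolding}
Let $\mu:I\to\mf a$ have one-sided derivatives everywhere, and suppose that for each
$t$ the two pairs $j_\pm(t)=(\mu(t),\mu'_\pm(t))$ lie in the same $W$-orbit. Then
there is $w:I\to W$ such that $\lambda(t)=w(t)\mu(t)$ is differentiable on $I$ and
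$(\lambda(t),\lambda'(t))=w(t)j_+(t)$.
\end{proposition}

\begin{proof}
Choose $u_t\in W$ with $u_tj_+(t)=j_-(t)$, and let $w$ be given by
Lemma~\ref{lemma:product}. Note that $u_r$ fixes $\mu(r)$ for every $r$.

Fix $t\in I$. If an element of $W$ fixes $\mu(r)$ for times $r>t$ arbitrarily close
to $t$, then it fixes $\mu(t)$ by continuity. It then fixes the corresponding
difference quotients, and so it fixes $j_+(t)$. The same holds on the left of $t$.
As $W$ is finite, there is therefore $\delta>0$ such that
\[
W_{(t,t+\delta)}\text{ fixes }j_+(t)
\qquad\text{and}\qquad
W_{(t-\delta,t)}\text{ fixes }j_-(t).
\]
Put $(y,z)=w(t)j_+(t)$. For $t<r<t+\delta$, condition~\eqref{eq:product} gives
$w(r)\in w(t)W_{(t,t+\delta)}$, and hence $w(r)j_+(t)=(y,z)$. For $t-\delta<r<t$ it
gives $w(t)\in w(r)W_{(t-\delta,t)}u_t$, and hence $w(r)j_-(t)=(y,z)$. On both sides
of $t$ we obtain
\[
\lambda(r)=w(r)\big(\mu(t)+(r-t)\mu'_\pm(t)+o(r-t)\big)=y+(r-t)z+o(r-t),
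\]
because $w(r)$ is a linear isometry. Since $\lambda(t)=y$, this shows that
$\lambda'(t)=z$.
\end{proof}

This settles the differentiable case. For the continuity of $\lambda'$ at $t$ it
will be enough to expand $\rho$ about a nearby time $r$ instead of about $t$.

\begin{theorem}[Differentiable Diagonalization] \label{thm:differentiable}
Every differentiable path $\rho:I\to\mf p$ has a differentiable diagonal form
$\lambda:I\to\mf a$ with the following properties.
\begin{enumerate}[(i)]
\item For each $t\in I$ there is $U\in K$ satisfying~\eqref{eq:jet}, and for every
such $U$ there is $w\in W$ with
\[
(\lambda(t),\lambda'(t))=w\,U^{-1}\big(\rho(t),\Pi_{\rho(t)}\rho'(t)\big).
\]
\item The derivative $\lambda'$ is continuous at every point at which $\rho'$ is
continuous. In particular, if $\rho$ is $C^1$, then so is $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:one-sided} we may apply Proposition~\ref{prop:unfolding} to
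$\mu=\rho^\down$. This gives a differentiable diagonal form $\lambda$
satisfying~(i).

For~(ii), let $Q$ be the orthogonal projection of $\mf p$ onto $\mf a$. If
$x\in\mf a$, then $\mf a\subseteq\mf p_x$, so $Q$ annihilates the tangent space
$[\mf k,x]$. By~(i) there is for each $r\in I$ some $V_r\in K$ with
$V_r\rho(r)=\lambda(r)$ and $V_r\rho'(r)\in\lambda'(r)+[\mf k,\lambda(r)]$. In
particular $QV_r\rho'(r)=\lambda'(r)$.

Let $\rho'$ be continuous at $t$, and let $h=r-t\to0$. Then
$\rho(t)=\rho(r)-h\rho'(r)+o(h)$, and applying the isometry $V_r$ yields
\begin{equation} \label{eq:backwards}
V_r\rho(t)=\lambda(r)-hV_r\rho'(r)+o(h).
\end{equation}
The left-hand side lies on the submanifold $K\lambda(t)$, and the right-hand side is
$\lambda(t)+O(h)$. Since $Q$ annihilates the tangent space of this submanifold at
$\lambda(t)$, it follows that $QV_r\rho(t)=\lambda(t)+O(h^2)$. Applying $Q$
to~\eqref{eq:backwards} therefore gives $\lambda(t)=\lambda(r)-h\lambda'(r)+o(h)$,
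and so
\[
\lambda'(r)=\frac{\lambda(r)-\lambda(t)}{h}+o(1)\longrightarrow\lambda'(t).
\qedhere
\]
\end{proof}

\begin{remark}
This is~\cite[Thm.~2.11]{MDES22}, with the $C^1$ assertion in pointwise form. In the
setting of Example~\ref{ex:hermitian} it is Rellich's theorem, and
Lemma~\ref{lemma:one-sided} is the usual first order perturbation formula.
Proposition~\ref{prop:unfolding} takes the place of the lifting
result~\cite[Prop.~B.8]{MDES22}. Its proof works for any finite group of linear
isometries. The compactness principle in Lemma~\ref{lemma:product} is Rado's
selection principle, in Gottschalk's proof~\cite{Gottschalk51}. It has also been
applied to finite chains of times in~\cite{IDK26}, to obtain selections of
controlled variation. We are not aware of an earlier use of it for
differentiability.
\end{remark}

\subsection{Real Analytic Paths} \label{sec:analytic}

The commutant $\mf p_{\rho(t)}$ is the kernel of a linear map depending analytically
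on $t$, so it can be computed without finding any eigenvalues. We will show that,
apart from jumps at isolated times, it moves analytically within a single $K$-orbit.
Undoing this motion diagonalizes $\rho$.

\begin{lemma} \label{lemma:kernel}
Let $A(t)$, $t\in I$, be a real analytic family of linear maps between two Euclidean
spaces. The set $E$ on which the rank is less than its maximum over $I$ has no
accumulation point in $I$. The orthogonal projection onto $\ker A(t)$ extends from
$I\setminus E$ to a real analytic function on $I$.
\end{lemma}

\begin{proof}
Let $m$ be the maximal rank, and let $S=A^*A$, a symmetric operator on a space of
dimension $n$. Then $\det(z-S(t))=z^{n-m}q_t(z)$, where the polynomial $q_t$ has
analytic coefficients. The set $E\ne I$ is the zero set of the analytic function
$t\mapsto q_t(0)$. Since $q_t$ vanishes at the non-zero eigenvalues of $S(t)$, the
projection equals $q_t(S(t))/q_t(0)$ for $t\notin E$. Its entries are bounded
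quotients of analytic functions of one variable, so their singularities are
removable.
\end{proof}

For $x\in\mf p$ let $\ad_x^{-1}:[\mf k,x]\to\mf k_x^\perp$ be the inverse of the
restriction of $\ad_x$ to the orthogonal complement $\mf k_x^\perp$ of $\mf k_x$ in
$\mf k$.

\begin{theorem}[Real Analytic Diagonalization] \label{thm:analytic}
Let $\rho:I\to\mf p$ be real analytic, with $0\in I$, and let $E$ be the discrete
set on which $\dim\mf p_{\rho(t)}$ exceeds its minimum. Then
\begin{equation} \label{eq:generator}
k(t)=-\ad_{\rho(t)}^{-1}\big(\Pi^\perp_{\rho(t)}\rho'(t)\big),\qquad t\notin E,
\end{equation}
extends to a real analytic path $k:I\to\mf k$. The equation $U'=kU$ has a real
analytic solution $U:I\to K$ with $\lambda(t):=U(t)^{-1}\rho(t)\in\mf a$ for all
$t\in I$. Every real analytic diagonal form of $\rho$ equals $w\lambda$ for a
constant $w\in W$.
\end{theorem}

\begin{proof}
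Lemma~\ref{lemma:kernel}, applied to $\ad_{\rho(t)}:\mf p\to\mf k$, gives an
analytic path $P$ in $\operatorname{End}(\mf p)$ with $P(t)=\Pi_{\rho(t)}$ for
$t\notin E$. Let $K$ act on $\operatorname{End}(\mf p)$ by conjugation, so that $U$
sends $\Pi_x$ to $\Pi_{Ux}$. By~(F2) and~(F3), the set $\{\Pi_x:x\in\mf p\}$ is a
finite union of compact orbits. It contains $P(I)$ by continuity. As $I$ is
connected, $P(I)$ lies in a single orbit $M$.

Thus $P'(t)$ is tangent to $M$, that is, it lies in the image of
\[
L_t:\mf k\to\operatorname{End}(\mf p),\qquad l\mapsto[\ad_l,P(t)].
\]
Define $k(t)$ to be the solution of $L_tk(t)=P'(t)$ which is orthogonal to
$\ker L_t$. Explicitly, $k(t)=(L_t^*L_t+N_t)^{-1}L_t^*P'(t)$, where $N_t$ is the
orthogonal projection onto $\ker L_t$. Since $L_t$ has constant rank $\dim M$,
Lemma~\ref{lemma:kernel} shows that $N_t$, and hence $k$, is analytic on $I$.

By~(F2) we can write $P(0)=\Pi_{U_0x}$ with $U_0\in K$ and $x\in\mf a$. The
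right-invariant equation $U'=kU$, $U(0)=U_0$, has an analytic solution on all of
$I$, and
\[
(\Ad_U^{-1}P\Ad_U)'=\Ad_U^{-1}\big(P'-[\ad_k,P]\big)\Ad_U=0 .
\]
So for $t\notin E$ the commutant of $\lambda(t)=U(t)^{-1}\rho(t)$ is $\mf p_x$,
which contains $\mf a$. Since $\mf a$ is maximal Abelian, $\lambda(t)\in\mf a$. By
continuity this holds for all $t\in I$.

To verify~\eqref{eq:generator}, differentiate $\rho=U\lambda$ to get
$\rho'=U\lambda'+[k,\rho]$. The first term commutes with $\rho$, so
$\Pi_\rho^\perp\rho'=-\ad_\rho k$. If $t\notin E$ and $l\in\mf k_{\rho(t)}$, then
all $e^{hl}$ fix $\rho(t)$ and hence $P(t)$, so $l\in\ker L_t$. Therefore
$k(t)\in\mf k_{\rho(t)}^\perp$, which proves~\eqref{eq:generator}.

Finally, let $\nu$ be another analytic diagonal form. By~(F3), both $\nu(t)$ and
$\lambda(t)$ lie in $W\rho(t)^\down$. One of the finitely many sets
$\{t:\nu(t)=w\lambda(t)\}$ is thus uncountable, and it equals $I$ by the identity
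theorem.
\end{proof}

\begin{remark}
This is~\cite[Thm.~2.23]{MDES22}. There the formula for $k$ is written for all $t$,
but on $E$ it has to be read by analytic continuation. For instance, for
$\rho(t)=t\big(\begin{smallmatrix}\cos t&\sin t\\
\sin t&-\cos t\end{smallmatrix}\big)$
the right-hand side of~\eqref{eq:generator} is a non-zero constant for $t\ne0$ and
vanishes at $t=0$.
\end{remark}

\begin{remark}
Removing singularities of orthogonal projections by boundedness, and transporting
projections by a differential equation, are ideas from Kato's treatment of
eigenprojections~\cite[Ch.~II, Thm.~1.10 and \S4]{Kato80}. Applying them to the
commutant avoids branched eigenvalues and resolvents. The existence of an analytic
$\lambda$, without $U$, also follows from~\cite{AKLM00}.
\end{remark}

\subsection{Measurable Functions} \label{sec:measurable}

Here we order a compact set of group elements and take the first one that
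diagonalizes. The spaces $K$ and $\mf p$ carry their Borel $\sigma$-algebras.

\begin{theorem}[Simultaneous Measurable Diagonalization] \label{thm:measurable}
Let $\Omega$ be a measurable space, and let $\rho_1,\dots,\rho_n:\Omega\to\mf p$ be
measurable functions which commute at every point. Then there is a measurable
$U:\Omega\to K$ such that the functions $U^{-1}\rho_i$ are measurable with values in
$\mf a$.
\end{theorem}

\begin{proof}
The map $\Ad:K\to\Ad_K$ is open and $\Ad_K$ is compact, so there is a compact set
$C\subseteq K$ with $\Ad_C=\Ad_K$. Like every non-empty compact metrizable space,
$C$ is the image of the Cantor set $D\subseteq[0,1]$ under a continuous map
$\gamma$. Write $\rho=(\rho_1,\dots,\rho_n)$ and set
\[
\tau(\omega)=\min\{d\in D:\gamma(d)^{-1}\rho(\omega)\in\mf a^n\}.
\]
The set on the right is closed, and it is non-empty by~(F2). For $c\in\R$ we have
$\tau(\omega)\le c$ if and only if $\rho(\omega)\in\gamma(D\cap[0,c])\,\mf a^n$.
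This subset of $\mf p^n$ is closed, because $\gamma(D\cap[0,c])$ is compact and
$\mf a^n$ is closed. Hence $\tau$ is measurable, and so are $U=\gamma\circ\tau$ and
$U^{-1}\rho$.
\end{proof}

\begin{remark}
This covers both~\cite[Thm.~2.30]{MDES22} and~\cite[Thm.~2.36]{MDES22}. The method
goes back to the selection theorem of Federer and Morse~\cite{FM43}.
Azoff~\cite{Azoff74} used measurable selection in the same spirit for normal forms
of matrices.
\end{remark}

\section{Classification of Diagonalizations} \label{sec:classification}

A semisimple, orthogonal, symmetric Lie algebra is \emph{irreducible} if $\mf k$
contains no non-zero ideal of $\mf g$ and acts irreducibly on $\mf p$.
In~\cite[Thm.~3.10]{MDES22} the action on $\mf p$ is shown to have the same orbits
as that of a direct sum of irreducible subalgebras and a trivial one. The classical
argument, cf.~\cite[Ch.~VIII, Prop.~5.2]{Helgason78}, shows that $\mf g$ is itself
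such a sum.

\begin{theorem}[Classification of Diagonalizations]
There is a decomposition $\mf g=\mf g'\oplus\mf g_1\oplus\dots\oplus\mf g_n$ into
$s$-invariant ideals such that $\mf g'\subseteq\mf k$ and each
$(\mf g_i,s|_{\mf g_i})$ is an irreducible orthogonal symmetric Lie algebra.
\end{theorem}

\begin{proof}
Since $s$ permutes the simple ideals, $\mf g$ is the direct sum of its minimal
non-zero $s$-invariant ideals. Let $\mf g'$ be the sum of those contained in
$\mf k$, and let $\mf h$ be one of the others. It is semisimple, and it is
orthogonal because $\Ad_K|_{\mf h}$ is compact. By minimality, $\mf h\cap\mf k$
contains no non-zero ideal of $\mf h$. Let $\mf v\subseteq\mf h\cap\mf p$ be a
non-zero subspace invariant under $\mf h\cap\mf k$, and hence under $\mf k$. Its
orthogonal complement in $\mf p$ is orthogonal to $[\mf k,\mf v]$, so it commutes
with $\mf v$ by~(F1). By the Jacobi identity, $[\mf v,\mf v]\oplus\mf v$ is then an
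$s$-invariant ideal. It must equal $\mf h$, so $\mf v=\mf h\cap\mf p$.
\end{proof}

\appendix

\section{Symmetric Lie Algebras} \label{app:symmetric}

Textbooks usually state (F1)--(F3) for the compact or the non-compact type. We
explain why the compact type suffices. By~\cite[Ch.~V, Thm.~1.1]{Helgason78},
$\mf g$ is a direct sum of $s$-invariant ideals $\mf g_0$, $\mf g_-$ and $\mf g_+$
of Euclidean, compact and non-compact type. The space $\mf g_0\cap\mf p$ is an
Abelian ideal, so it vanishes. Now change the sign of the bracket of any two
elements of $\mf g_+\cap\mf p$. This replaces $\mf g_+$ by its compact
dual~\cite[Ch.~V, Prop.~2.1]{Helgason78} and turns the vector space $\mf g$ into a
compact semisimple Lie algebra $\mf u$. Neither the maps $\ad_k$ for $k\in\mf k$ nor
the commuting pairs in $\mf p$ change. Hence $\Ad_K$, the spaces $\mf p_x$ and the
group $W$ stay the same, and $\mf a$ remains maximal Abelian.

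As inner product we take the negative of the Killing form of $\mf u$. Its invariance
gives $\langle[k,x],y\rangle=\langle k,[x,y]_{\mf u}\rangle$ for $k\in\mf k$ and
$x,y\in\mf p$, which proves~(F1).

Fact~(F2) is the conjugacy of maximal Abelian
subspaces~\cite[Ch.~V, Lem.~6.3]{Helgason78}.

In~(F3), the walls are the kernels of the roots, that is, of the non-zero joint
eigenvalues of the commuting skew-symmetric maps $\ad_x$, $x\in\mf a$, on
$\mf u_\C$. The kernel of $\ad_x$ is the sum of the centralizer of $\mf a$ and the
eigenspaces of the roots vanishing at $x$. This gives the assertion about $\mf p_x$.
The assertions about $W$ and the chambers are
in~\cite[Ch.~VII, \S2]{Helgason78}, where it is shown in particular that
$Kx\cap\mf a=Wx$ for $x\in\mf a$ and that each $W$-orbit meets $\mf w$ exactly once.

\end{document}
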